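\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\ord}{ord}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\RMM}{\mathrm{RMM}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cvd}{l^2_{\searrow}}
\newcommand{\Rint}{R_{\mathrm{inter}}}

\title{A short proof of the scaling limit of the stochastic block model\\
to the interacting multiplicative coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
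\maketitle

\begin{abstract}
Konarovskyi and Limic proved that the rescaled component sizes of a stochastic block model with near-critical classes, and with inter-class edge probability of order $n^{-4/3}$, converge to the interacting multiplicative coalescent. We derive their theorem from Aldous' limit theorem for a single Erd\H{o}s--R\'enyi graph by one first-moment count of simple paths, followed by dominated convergence. The argument also reproves the Feller property of the multiplicative coalescent.
\end{abstract}

\section{Introduction}

In the multiplicative coalescent of Aldous~\cite{Aldous}, countably many blocks carry square-summable masses, and any two blocks join at a rate equal to the product of their masses. Its \emph{standard} version $(\bX^*(t),\,t\in\R)$ describes the critical window of the Erd\H{o}s--R\'enyi graph.

The stochastic block model (SBM) $G^m_{n;p,q}$ has $m$ classes of $n$ vertices each. Its edges are independent, and have probability $p$ inside a class and $q$ between classes. Konarovskyi and Limic~\cite{KL} discovered the regime
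\begin{equation}\label{E:regime}
  p_n=n^{-1}+tn^{-4/3},\qquad q_n=un^{-4/3},\qquad t\in\R,\ u\geq0,
\end{equation}
in which the large components of different classes interact non-trivially. Their main result \cite[Theorem~3.1]{KL} identifies the scaling limit of the component sizes, which they call the \emph{interacting multiplicative coalescent}. This note gives a short proof of that result, restated in full as Theorem~\ref{T:main}.

The difficulty lies in showing that the operation of adding the inter-class edges is continuous in $l^2$ (Proposition~\ref{P:cont}). In~\cite{KL} this is done by truncating the mass vector and bounding the error uniformly. That takes a tail estimate, an estimate for a bipartite graph, a gluing lemma and a fourth moment bound. The last of these rests in turn on a disjoint occurrence inequality, a martingale and a finite modification argument (see also~\cite{KLmom}). The related Feller properties in \cite[Section~4.2]{Aldous} and~\cite{Rath} are also proved by truncation and a bipartite estimate. We make no truncation. Instead we place all the graphs under consideration inside one random graph, in which any two vertices are joined by only finitely many simple paths, and pass to the limit term by term.

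Several ingredients are borrowed. The reduction to a continuity statement, and the choice of a common majorant along a subsequence, are from~\cite{KL}, where the majorant serves to bound fourth moments. Path counting at small times goes back to Aldous and Limic~\cite{AL,Limic}. Closest to our argument is the work of R\'ath~\cite{Rath}. His Lemma~2.7 exploits, in a bipartite graph, the fact that a simple path visits a finite set a bounded number of times. His Lemma~2.8 combines finiteness of the number of simple paths with dominated convergence to show that the coalescent is c\`adl\`ag in time. What we add is a direct path count valid at all times (Lemma~\ref{L:paths}), and the observation that, when applied to the majorant, it yields continuity in the masses.

Throughout, $l^2$ is the set of \emph{non-negative} square-summable sequences with the usual norm $\|\cdot\|$, and $\cvd$ is its subset of non-increasing sequences. Finite vectors are completed by zeros. For $\bx\in l^2$, the vector $\ord(\bx)\in\cvd$ lists the positive coordinates of $\bx$ in non-increasing order. Ordering preserves the norm and, by the classical rearrangement inequality, does not decrease the inner product of two vectors. Hence
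\begin{equation}\label{E:ord}
  \|\ord(\bx)-\ord(\by)\|\leq\|\bx-\by\|,\qquad \bx,\by\in l^2.
\end{equation}

Apart from textbook facts, we use just one result from the literature. It concerns a single class, and it is the starting point of~\cite{KL} as well.

\medskip\noindent
\textbf{Aldous' theorem} \cite[Corollary~2 and Section~4.3]{Aldous}\textbf{.}
\emph{For each $t\in\R$, the ordered vector of component sizes of the Erd\H{o}s--R\'enyi graph $G(n,n^{-1}+tn^{-4/3})$, multiplied by $n^{-2/3}$, converges in distribution in $\cvd$ to $\bX^*(t)$.}

\medskip
Section~\ref{S:RMM} recalls the merging operation, and Section~\ref{S:cont} proves its continuity. The scaling limit is stated and deduced in Section~\ref{S:limit}. Section~\ref{S:remarks} comments on the method.

\subsection{Restricted multiplicative merging}\label{S:RMM}

Let $\bA=(A_{i,j})$ be independent exponential variables of rate $1$, indexed by the two-element subsets $\{i,j\}$ of $\N$. Let $R$ be any fixed family of such subsets. For $\bx\in l^2$ and $t\geq0$, the graph $\G_t(\bx;\bA,R)$ has vertex set $\N$ and edge set
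\[
  \big\{\{i,j\}\in R:\ A_{i,j}\leq t x_ix_j\big\}.
\]
It increases with $t$ and with each coordinate of $\bx$. The \emph{mass} of a component is the sum of $x_i$ over its vertices. We write $i\sim j$ if $i$ and $j$ lie in the same component, so that always $i\sim i$.

It is convenient to record the mass of each component at its smallest vertex. This gives the vector $\bw$ with coordinates
\begin{equation}\label{E:w}
  w_i=\I_{\{i\not\sim k\text{ for all }k<i\}}\sum_{j}x_j\I_{\{i\sim j\}}.
\end{equation}
Expanding the square of each mass, we get
\begin{equation}\label{E:norm}
  \|\bw\|^2=\sum_{i,j}x_ix_j\I_{\{i\sim j\}}.
\end{equation}
Lemma~\ref{L:paths} will show that this sum is almost surely finite. The \emph{restricted multiplicative merging} of~\cite{KL} is the ordered vector of component masses,
\[
  \RMM_t(\bx;\bA,R):=\ord(\bw)\in\cvd,
\]
which we set to zero if \eqref{E:norm} is infinite. The condition $i\sim j$ is a countable union of finite intersections of conditions $A_{k,l}\leq tx_kx_l$, so $\RMM$ is jointly measurable in $(t,\bx,\bA)$.

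\section{Continuity of the RMM}\label{S:cont}

\subsection{The statement}

The following is \cite[Proposition~2.1]{KL}.

\begin{proposition}\label{P:cont}
If $\bx^{(n)}\to\bx$ in $l^2$ and $t_n\to t$ in $[0,\infty)$, then for every $R$
\[
  \RMM_{t_n}(\bx^{(n)};\bA,R)\to\RMM_t(\bx;\bA,R)\quad\text{in $\cvd$, in probability.}
\]
\end{proposition}

\subsection{A path count and proof of Proposition~\ref{P:cont}}

A path is \emph{simple} if its vertices are distinct.

\begin{lemma}\label{L:paths}
Let $\by\in l^2$ and $T\geq0$. Almost surely, the graph $H=\G_T(\by;\bA,R)$ and its connectivity relation $\sim_H$ have the following properties:
\begin{itemize}
\item[\rm(a)] any two vertices are joined by at most finitely many simple paths;
\item[\rm(b)] $\sum_{i,j}y_iy_j\I_{\{i\sim_H j\}}<\infty$. In particular, by \eqref{E:norm}, every component has finite mass.
\end{itemize}
\end{lemma}

\begin{proof}
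For $i\neq j$, let $N_{i,j}$ be the number of simple paths from $i$ to $j$ in $H$. The edges of $H$ are independent, and $\{k,l\}$ is an edge with probability at most $Ty_ky_l$. So a given simple path from $i$ to $j$, with set of interior vertices $V$, lies in $H$ with probability at most $Ty_iy_j\prod_{v\in V}(Ty_v^2)$. Each finite set $V\subset\N$, possibly empty, is the interior of at most $|V|!=\int_0^\infty e^{-s}s^{|V|}\,ds$ such paths. Summing over $V$ under the integral sign gives
\begin{equation}\label{E:count}
  \E N_{i,j}\leq CTy_iy_j,\qquad
  C:=\sum_{V}|V|!\prod_{v\in V}(Ty_v^2)=\int_0^\infty e^{-s}\prod_{v=1}^\infty(1+sTy_v^2)\,ds.
\end{equation}
Choose $K$ with $T\sum_{v>K}y_v^2\leq 1/2$. Since $1+a\leq e^a$, the integrand is at most $e^{-s/2}$ times the polynomial $\prod_{v\leq K}(1+sTy_v^2)$. Thus $C<\infty$, which proves (a). Since $\I_{\{i\sim_Hj\}}\leq N_{i,j}$ for $i\neq j$, the sum in (b) has expectation at most $\|\by\|^2+CT\|\by\|^4<\infty$.
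\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:cont}]
It suffices to show that every subsequence has a further subsequence along which the convergence is almost sure. We may therefore assume that $\sum_n\|\bx^{(n)}-\bx\|<\infty$. Then
\[
  \by:=\bx+\sum_n|\bx^{(n)}-\bx|\in l^2,\qquad T:=\sup_nt_n<\infty,
\]
where the absolute value is taken coordinatewise. The vector $\by$ dominates $\bx$ and every $\bx^{(n)}$. Hence $G_n=\G_{t_n}(\bx^{(n)};\bA,R)$ and $G=\G_t(\bx;\bA,R)$ are subgraphs of $H=\G_T(\by;\bA,R)$. Denote their connectivity relations by $\sim_n$ and $\sim$, and their vectors \eqref{E:w} by $\bw^{(n)}$ and $\bw$.

Almost surely, $H$ satisfies (a) and (b), and $A_{i,j}\neq tx_ix_j$ for all $i\neq j$. Fix such a realization of $\bA$. Since $t_nx^{(n)}_ix^{(n)}_j\to tx_ix_j$, the graphs $G_n$ and $G$ agree on any given edge for all large $n$. By (a), whether two given vertices are connected in a subgraph of $H$ is decided by a fixed finite set of edges, namely those on the simple paths between them in $H$. Therefore, for each $i$ and $j$,
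\[
  \I_{\{i\sim_nj\}}=\I_{\{i\sim j\}}\quad\text{for all large }n.
\]

The sums in \eqref{E:w} and \eqref{E:norm} for $G_n$ thus converge term by term to those for $G$, and the indicator in front of the sum in \eqref{E:w} converges too. The terms are bounded by $y_j\I_{\{i\sim_Hj\}}$ and $y_iy_j\I_{\{i\sim_Hj\}}$ respectively, and these bounds are summable by (b). By dominated convergence,
\[
  w_i^{(n)}\to w_i\quad\text{for every }i,\qquad\text{and}\qquad\|\bw^{(n)}\|\to\|\bw\|<\infty.
\]
Fatou's lemma gives $\liminf_n\sum_iw^{(n)}_iw_i\geq\|\bw\|^2$, so that
\[
  \|\bw^{(n)}-\bw\|^2=\|\bw^{(n)}\|^2+\|\bw\|^2-2\sum_iw_i^{(n)}w_i\to0.
\]
By \eqref{E:ord}, $\ord(\bw^{(n)})\to\ord(\bw)$, as required.
\end{proof}

\section{Scaling limit of the near-critical SBM}\label{S:limit}

Fix $m\geq2$. Given $t\in\R$ and $u\geq0$, take $n$ so large that $p_n$ and $q_n$ in \eqref{E:regime} belong to $[0,1)$. Let $\zeta^{(n)}(t,u)\in\cvd$ be the ordered vector of component sizes of $G^m_{n;p_n,q_n}$, multiplied by $n^{-2/3}$.

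To define the limit, interleave $m$ sequences by the continuous map $\rho:(\cvd)^m\to l^2$,
\[
  \rho(\bx^1,\dots,\bx^m)=(x^1_1,\dots,x^m_1,\;x^1_2,\dots,x^m_2,\;\dots).
\]
The pairs of positions that come from different sequences form the family
\[
  \Rint=\big\{\{i,j\}:\ i\not\equiv j\pmod m\big\}.
\]
Let $\bZ^1,\dots,\bZ^m$ be copies of $\bX^*$, independent of each other and of $\bA$. The interacting multiplicative coalescent is
\[
  \zeta(t,u)=\RMM_u\big(\rho(\bZ^1(t),\dots,\bZ^m(t));\bA,\Rint\big).
\]

\begin{theorem}[Konarovskyi and Limic]\label{T:main}
Let $t\in\R$ and $u\geq0$. As $n\to\infty$, $\zeta^{(n)}(t,u)$ converges in distribution in $\cvd$ to $\zeta(t,u)$.
\end{theorem}

\begin{proof}
Let $f:\cvd\to\R$ be bounded and continuous. By Proposition~\ref{P:cont}, the function
\[
  \Phi(\bx,s):=\E f\big(\RMM_s(\bx;\bA,\Rint)\big)
\]
is bounded and continuous on $l^2\times[0,\infty)$.

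Reveal the intra-class edges first. They form $m$ independent copies of $G(n,p_n)$. For $k\geq1$ and $1\leq l\leq m$, let $D_{(k-1)m+l}$ be the vertex set of the $k$th largest component of the $l$th copy. Here ties are broken by a fixed rule, and the set is empty if there are fewer than $k$ components. Put $X^{(n)}_i=n^{-2/3}|D_i|$. By Aldous' theorem, independence and the continuity of $\rho$,
\[
  \bX^{(n)}\to\bX:=\rho(\bZ^1(t),\dots,\bZ^m(t))\quad\text{in distribution in }l^2.
\]

Now reveal the inter-class edges, and join $i\neq j$ whenever some edge runs between $D_i$ and $D_j$. With masses $\bX^{(n)}$, the resulting graph on $\N$ has ordered component masses $\zeta^{(n)}(t,u)$. Only pairs $\{i,j\}\in\Rint$ can be joined. Given the intra-class edges, they are joined independently, with probabilities
\[
  1-(1-q_n)^{|D_i||D_j|}=1-\exp\big(-u_nX^{(n)}_iX^{(n)}_j\big),\qquad u_n:=-n^{4/3}\ln(1-q_n).
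\]
The conditional law of this graph is therefore the law of $\G_{u_n}(\bx;\bA,\Rint)$ at $\bx=\bX^{(n)}$. Since $u_n\to u$, the pair $(\bX^{(n)},u_n)$ converges in distribution to $(\bX,u)$, and so
\[
  \E f\big(\zeta^{(n)}(t,u)\big)=\E\,\Phi(\bX^{(n)},u_n)\to\E\,\Phi(\bX,u)=\E f\big(\zeta(t,u)\big).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{S:remarks}

\subsubsection*{The role of simple paths}
If $T\|\by\|^2<1$, then applying $1+a\leq e^a$ to every factor in \eqref{E:count} gives $C\leq(1-T\|\by\|^2)^{-1}$. This recovers the known small-time bound on connection probabilities \cite[Lemma~2.3]{KL}. That bound amounts to summing over all walks, and the sum diverges once $T\|\by\|^2\geq1$. A simple path uses each of the $K$ exceptional vertices at most once, so these vertices contribute only a polynomial to the integrand. This is why the large and the small masses need not be treated as separate graphs and then glued together.

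\subsubsection*{Feller property of the multiplicative coalescent}
When $R$ contains all pairs, $\RMM_t(\bx;\bA,R)$ is the multiplicative coalescent started from $\ord(\bx)$. Lemma~\ref{L:paths}(b) then says that this process stays in $\cvd$, and Proposition~\ref{P:cont} gives its Feller property \cite[Proposition~5]{Aldous}. Section~\ref{S:cont} assumes neither fact, so it is also a self-contained proof of both.

\end{document}
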